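\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SK}{SK}

\title[An elementary construction of inertial $h$-cobordisms]{An elementary construction of inertial $h$-cobordisms between smooth 4-manifolds}
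\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers and Powell gave conditions on a smooth 4-manifold with finite fundamental group under which every Whitehead torsion is realised by a smooth inertial $h$-cobordism. We give an elementary proof of their theorem, which attaches the handles explicitly and uses neither topological 4-manifold theory nor smoothing theory. It also removes the hypothesis on $\SK_1$ from one of their cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $W\colon M\leadsto N$ be a smooth cobordism between compact connected $d$-manifolds that is a product over $\partial M$. It is an \emph{$h$-cobordism} if it deformation retracts onto each of $M$ and $N$. It then has a \emph{torsion} $\tau(W,M)\in\Wh(\pi_1(M))$, and is an \emph{$s$-cobordism} when this vanishes \cite{Mil66}. It is \emph{inertial} if $N$ is diffeomorphic to $M$. For $d\geq5$ every element of the Whitehead group occurs as a torsion, but for $d=4$ the usual construction gives no control over $\pi_1(N)$. Kupers and Powell \cite{KP26} studied the following two questions.

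\begin{question}\label{q:realise}
Does a smooth 4-manifold $M$ admit smooth $h$-cobordisms of every torsion?
\end{question}

\begin{question}\label{q:h-s}
If $N$ is smoothly $h$-cobordant to $M$, must it be smoothly $s$-cobordant to $M$?
\end{question}

We give a new proof of their main theorem, in a slightly stronger form. As usual, $\SK_1(\pi)$ is the kernel of $K_1(\Z\pi)\to K_1(\Q\pi)$, and $L^s_*$ and $L^h_*$ are Wall's surgery obstruction groups.

\begin{thmx}\label{thm:main}
Let $M$ be a compact, connected, oriented, smooth 4-manifold whose fundamental group $\pi$ is finite. Assume one of the following:
\begin{enumerate}[(i)]
\item $\SK_1(\pi)=0$ and $L_5^s(\Z\pi)\to L_5^h(\Z\pi)$ is injective;
\item $M$ is homeomorphic to $X\#(S^2\times S^2)$, where $X$ is a closed topological 4-manifold.
\end{enumerate}
Then every $x\in\Wh(\pi)$ is the torsion $\tau(W,M)$ of a smooth inertial $h$-cobordism $W\colon M\leadsto M'$.
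\end{thmx}

The theorem in \cite{KP26} has three cases. The first is (i). The second is (ii) with the extra assumption $\SK_1(\pi)=0$, and the third is (ii) with $X$ smooth and the homeomorphism a diffeomorphism. So Theorem~\ref{thm:main} contains all three. As they observed, it also answers Question~\ref{q:h-s} for these manifolds.

\begin{corx}\label{cor:h-s}
For $M$ as in Theorem~\ref{thm:main}, any smooth $h$-cobordism $M\leadsto N$ can be replaced by a smooth $s$-cobordism between the same manifolds.
\end{corx}

Kupers and Powell first build a topological $h$-cobordism using the disc embedding theorem \cite{FQ90}. They identify its far end, either by surgery and the topological $s$-cobordism theorem or by the cancellation theorem of Hambleton and Kreck \cite{HK93}. They then remove the Kirby--Siebenmann obstruction using Galvin's realisation of the Casson--Sullivan invariant \cite{Gal24}, and apply smoothing theory.

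We replace all of this by one handle construction, valid for every fundamental group. Give $\Z\pi$ the involution $\ol g=g^{-1}$, and write $B^*$ for the conjugate transpose of a matrix $B$. The intersection form on $\pi_2(M)=H_2(\wt M)$ is
\[
\lambda(u,v)=\sum_{g\in\pi}(u\cdot gv)\,g,\qquad\text{so that}\qquad \lambda(ru,sv)=r\,\lambda(u,v)\,\ol s .
\]
We say that $B\in\GL_n(\Z\pi)$ is \emph{carried by $M$} if there are $v_1,\dots,v_n\in\pi_2(M)$ with
\[
B+B^*=\big(\lambda(v_i,v_j)\big)_{i,j}.
\]

\begin{thmx}\label{thm:construction}
Let $M$ be a compact, connected, oriented, smooth 4-manifold with fundamental group $\pi$. If $B\in\GL_n(\Z\pi)$ is carried by $M$, then there is a smooth inertial $h$-cobordism $W\colon M\leadsto M'$, built from $n$ 2-handles and $n$ 3-handles, with $\tau(W,M)=[B]$.
\end{thmx}

\begin{example}\label{ex:carried}\
\begin{itemize}
\item An invertible matrix with $B^*=-B$ is carried by every $M$: take $v_i=0$.
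\item If $\pi_2(M)$ contains $n$ mutually orthogonal hyperbolic pairs $e_i,f_i$, then every $B\in\GL_n(\Z\pi)$ is carried by $M$: take $v_i=f_i+\sum_jB_{ij}e_j$.
\end{itemize}
\end{example}

Case (i) of Theorem~\ref{thm:main} reduces to the first example, by the Rothenberg sequence and Wall's theorem on the involution of $\Wh(\pi)$. In case (ii) every torsion is represented by a $(2\times2)$-matrix, but we are given only one hyperbolic pair. We close this gap by solving a single congruence, using a lemma of Bass on finite rings and the classification of forms over finite fields.

\begin{remark}
Several of the ideas have earlier sources. The homology classes of our attaching spheres are those produced by the transvections of Wall \cite{Wal64} and Cappell--Shaneson \cite{CS71}, which are used to build $s$-cobordisms in \cite{HK93,Kha17}. We construct the spheres directly, prescribing double points as in Wall's realisation theorem \cite[Theorem~5.8]{Wal99} and removing them by Norman's trick \cite{Nor69}. For $d\geq5$, Hatcher and Lawson \cite{HL76} showed that all torsions become inertial after stabilisation, and Jahren and Kwasik \cite[\S3]{JK17} studied inertial torsions through the Rothenberg sequence. The idea that the rest of $\pi_2(M)$ can stand in for a missing hyperbolic pair, away from the trivial representation and finitely many primes, is due to Hambleton and Kreck \cite{HK93}. We do not use their cancellation or transitivity theorems.
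\end{remark}

\tableofcontents

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:h-s}}\label{sec:algebra}

In this section $\pi$ is finite and nontrivial, and $R=\Z\pi$. By Theorem~\ref{thm:construction}, whose proof in Section~\ref{sec:geometry} is independent of this section, it suffices to represent each $x\in\Wh(\pi)$ by a matrix carried by $M$. We do this for case (i) in Lemma~\ref{lem:case-i} and for case (ii) in Lemma~\ref{lem:case-ii}.

\begin{lemma}\label{lem:case-i}
In case (i), every $x\in\Wh(\pi)$ is represented by an invertible matrix $B$ with $B^*=-B$.
\end{lemma}

\begin{proof}
By a theorem of Wall \cite[Corollary~7.5]{Oli88}, the involution $\ol{[Y]}=[Y^*]$ is the identity on $\Wh(\pi)/\SK_1(\pi)$. Hence $x=\ol x$. The Rothenberg sequence \cite[\S4]{Sha69} contains the exact segment
\[
L_6^h(R)\xrightarrow{\ t\ }\frac{\{z\in\Wh(\pi)\mid z=\ol z\}}{\{y+\ol y\mid y\in\Wh(\pi)\}}\longrightarrow L_5^s(R)\longrightarrow L_5^h(R).
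\]
Here an element of $L_6^h(R)$ is represented by a nonsingular skew-hermitian form, with a quadratic refinement, on a finitely generated free module, and $t$ sends it to the class of its matrix. The last map is injective, so $t$ is surjective. Thus $x=[S]+[Y]+[Y^*]$ for invertible matrices $S$ and $Y$ with $S^*=-S$, and we take
\[
B=S\oplus\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix}.\qedhere
\]
\end{proof}

For case (ii) we use \emph{column operations}, which add a right multiple of one column to another and do not change the class of a matrix in $\Wh(\pi)$. We need the following fact \cite[Lemma~6.4]{Bas64}: if $T$ is a finite ring, $b\in T$, and $J$ is a right ideal with $bT+J=T$, then $b+J$ contains a unit.

\begin{lemma}\label{lem:column}
Let $b$ be an entry of a matrix in $\GL_n(R)$, and let $N\geq2$ be an integer. By column operations that change only the column of $b$, we can arrange that $mR\subseteq bR$ for some positive integer $m$ coprime to $N$.
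\end{lemma}

\begin{proof}
The entries in the row of $b$ generate $R$ as a right ideal. So the fact above, with $T=R/NR$, lets us make $b$ invertible modulo $N$. Let $m$ be the absolute value of the determinant of $r\mapsto br$ on $R\cong\Z^{|\pi|}$.
\end{proof}

In case (ii), $M$ is closed and there are $e,f\in\pi_2(M)$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$. This is all that we use of the hypothesis. Let $V$ be the orthogonal complement of $e$ and $f$, so that $\pi_2(M)=V\oplus Re\oplus Rf$. Since $\wt M$ is closed and simply connected, $V$ is free abelian and, by Poincar\'e duality, $\lambda$ is nonsingular on $V$ and on its reductions modulo primes. Let $I\subset R$ be the augmentation ideal. For $h\in I$, let $D(h)\in\Z$ be the determinant of left multiplication by $h$ on $I$.

\begin{lemma}\label{lem:congruence}
Let $h=\ol h\in I$, and let $m$ be a positive integer coprime to $2|\pi|D(h)$. Then there is $v\in V$ with $\lambda(v,v)\equiv h \pmod{mR}$.
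\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $m=p^k$ with $p$ prime. Since $p\nmid|\pi|$, we have $R/p^kR=\Z/p^k\times S_k$ as rings with involution, where $S_k=I/p^kI$. Since $p\nmid D(h)$, the element $h$ is a unit of $S_k$. It suffices to solve $\lambda(v,v)=h$ in the summand $V_k=S_k\otimes_RV$ of $V/p^kV$.

First let $k=1$. The ring $\F_p\pi$ is semisimple, and the nonzero homology groups of $\wt M$ with $\F_p$ coefficients are $\F_p$, $\pi_2(M)/p$ and $\F_p$. Taking the Euler characteristic of its chain complex of free $\F_p\pi$-modules gives
\[
V/pV\oplus\F_p^2\cong(\F_p\pi)^r,\qquad r=\chi(M)-2.
\]
Counting trivial summands shows that $r\geq2$, and discarding them shows that $V_1\cong S_1^r$.

We claim that the rank one form $\langle h\rangle$ is an orthogonal summand of $V_1$. This can be checked on each minimal involution-invariant factor of $S_1$, using the standard classification \cite[Chapter~I, \S9]{Knu91}, \cite[Chapters~2, 7 and~10]{Sch85}. If the factor consists of two simple rings exchanged by the involution, nonsingular hermitian forms are determined by their underlying modules, and the claim follows. Otherwise it is a matrix ring $M_\ell(\F_q)$ with $q$ odd. Morita equivalence then turns $\langle h\rangle$ and $V_1$ into nonsingular forms over $\F_q$ of dimensions $\ell$ and $r\ell$, both hermitian, both alternating, or both symmetric. Forms of the first two kinds are classified by dimension, and those of the third by dimension and discriminant. As $r\ell>\ell$, we can choose a complement to $\langle h\rangle$ with the required invariants. This proves the claim, and with it the case $k=1$.

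For general $k$, suppose that $v\in V_k$ satisfies $\lambda(v,v)=h+\delta$ with $\delta\in p^jS_k$ and $j\geq1$. Then $\delta=\ol\delta$, and $v'=(1-\frac12\delta h^{-1})v$ satisfies $\lambda(v',v')\equiv h\pmod{p^{2j}}$. Start from a lift of the solution for $k=1$ and iterate.
\end{proof}

\begin{lemma}\label{lem:case-ii}
In case (ii), every $x\in\Wh(\pi)$ is represented by a matrix in $\GL_2(R)$ that is carried by $M$.
\end{lemma}

\begin{proof}
We first recall Bass's reduction to size two. Suppose that $x$ is represented by a matrix of size $n\geq3$ with first row $(b_1,\dots,b_n)$. Applying Lemma~\ref{lem:column} to $b_1$ and then to $b_2$, we arrange that $b_1R$ and $b_2R$ contain coprime integers. Column operations then make $b_3=1$, after which we can clear and delete its row and column. So $x$ is represented by a matrix
\[
B=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(R).
\]
We now use column operations to make $a+\ol a$ equal to $\lambda(v,v)$ for some $v\in V$. Note that whenever $mR\subseteq bR$, a column operation can add any element of $mR$ to $a$.

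\emph{Step 1.} By the Euclidean algorithm applied to the augmentations of $a$ and $b$, we may assume that $a\in I$. Use Lemma~\ref{lem:column} to arrange that $m_0R\subseteq bR$ for some $m_0\geq1$. The element $z=\sum_{g\in\pi}(1-g)\in I$ is self-conjugate and acts on $I$ as the scalar $|\pi|$. After adding a large multiple of $m_0z$ to $a$, we therefore have $a\in I$ and $D(a+\ol a)\neq0$.

\emph{Step 2.} Use Lemma~\ref{lem:column} again, leaving $a$ unchanged, to arrange that $mR\subseteq bR$ with $m$ coprime to $2|\pi|D(a+\ol a)$. By Lemma~\ref{lem:congruence} there are $v\in V$ and $t=\ol t\in R$ with
\[
\lambda(v,v)=a+\ol a+mt .
\]
As $m$ is odd, replacing $v$ by $(m+1)v$ and adjusting $t$ makes $\lambda(v,v)$ divisible by $2$. Every $g\in\pi$ with $g^2=1$ then has even coefficient in $t$, so $t=s+\ol s$ for some $s\in R$. Adding $ms$ to $a$ gives $a+\ol a=\lambda(v,v)$.

Finally, for the resulting matrix $B$, put
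\[
v_1=v+(b+\ol c)\,e,\qquad v_2=d\,e+f.
\]
Then $\lambda(v_1,v_1)=a+\ol a$, $\lambda(v_1,v_2)=b+\ol c$ and $\lambda(v_2,v_2)=d+\ol d$. So $B$ is carried by $M$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:case-i} and~\ref{lem:case-ii} and Theorem~\ref{thm:construction}.

\smallskip

For Corollary~\ref{cor:h-s}, let $U\colon M\leadsto N$ be a smooth $h$-cobordism with torsion $y$, and choose a smooth inertial $h$-cobordism $W\colon M\leadsto M'$ with torsion $-\ol y$. Identify all fundamental groups through the inclusions. Milnor's duality formula \cite[\S10]{Mil66} gives $\tau(W,M')=\ol{\tau(W,M)}=-y$. Hence $W\cup_MU$ is an $s$-cobordism from $M'$ to $N$, and $M'$ is diffeomorphic to $M$.

\section{Proof of Theorem~\ref{thm:construction}}\label{sec:geometry}

Now $\pi$ is arbitrary. Fix $B\in\GL_n(\Z\pi)$ and $v_1,\dots,v_n\in\pi_2(M)$ with $B+B^*=(\lambda(v_i,v_j))$. All spheres are oriented, lie in the interior, and come with a chosen lift to the universal cover.

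\subsection{Prescribing double points}

Let $P_1,\dots,P_n$ be generically immersed spheres in $M$. A \emph{marking} is an ordering of the two sheets at each double point of their union. Suppose that at such a point the first sheet belongs to $P_i$ and the second to $P_j$, where $i=j$ is allowed. The lift of the first sheet in $\wt P_i$ meets the lift of the second in $g\wt P_j$ for a unique $g\in\pi$, with some sign $\varepsilon$. We give the point the \emph{weight} $\varepsilon g\,U_{ij}$, where $U_{ij}$ is the $(i,j)$ matrix unit. Reversing the order of the sheets replaces the weight by its conjugate transpose. If $Z$ is the sum of all the weights and $\chi_i$ is the normal Euler number of $P_i$, then \cite[Theorem~5.2]{Wal99}
\begin{equation}\label{eq:wall}
\lambda(P_i,P_j)=(Z+Z^*)_{ij}+\delta_{ij}\chi_i .
\end{equation}

\begin{lemma}\label{lem:marking}
The classes $v_i$ are represented by generically immersed spheres $P_i$ with a marking of total weight $B$.
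\end{lemma}

\begin{proof}
Start with any representatives. Comparing coefficients of $1\in\pi$ in \eqref{eq:wall} shows that each $\chi_i$ is even, so by adding local kinks we can make it zero. Choose any marking, of total weight $Z$. By \eqref{eq:wall}, $B-Z$ is skew-hermitian. It is therefore a sum of matrices of the form
\[
\pm(g\,U_{ij}-g^{-1}U_{ji}).
\]
On the diagonal this holds because, in an element $r$ with $\ol r=-r$, the coefficients of $g$ and $g^{-1}$ are opposite, and so vanish when $g=g^{-1}$.

A finger move of $P_i$ through $P_j$ along a suitable arc creates two double points, of weights $g\,U_{ij}$ and $-g\,U_{ij}$ when the finger is taken as the first sheet. Reversing the order at one of the two adds $\pm(g\,U_{ij}-g^{-1}U_{ji})$ to the total weight, with whichever sign we wish. Finitely many such moves change $Z$ into $B$.
\end{proof}

\subsection{The construction}

Attach $n$ trivial 2-handles to $M\times[0,1]$, away from the spheres $P_i\subset M\times\{1\}$, so that the upper boundary is $M_n=M\#n(S^2\times S^2)$. In the $i$th summand, let $F_i=\{\mathrm{pt}\}\times S^2$ be the belt sphere and let $E_i=S^2\times\{\mathrm{pt}\}$, with $\lambda(E_i,F_i)=1$. Tube $P_i$ to a parallel copy of $F_i$ to obtain a sphere $Q_i$ in the class $v_i+[F_i]$. The $Q_i$ have the same marked double points as the $P_i$, and $Q_i$ meets $E_j$ transversely in $\delta_{ij}$ points.

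We remove the double points by Norman's trick. For each double point $q$, of weight $\varepsilon g\,U_{ij}$, take a separate parallel copy $E_q$ of $E_j$. Join $q$ to the point $E_q\cap Q_j$ by an arc in $Q_j$ that leaves $q$ along the second sheet. Since disjoint arcs do not separate $S^2$, we may take these arcs to be disjointly embedded, with no other double points on them and missing every $E_k$. Delete a small disc about $q$ from the first sheet and a small disc about $E_q\cap Q_j$ from $E_q$. Join the two boundary circles by the normal circle bundle of $Q_j$ over the arc. Doing this for all $q$ turns the $Q_i$ into disjointly embedded spheres $C_i$, and $C_i$ still meets $E_j$ transversely in $\delta_{ij}$ points.

In the universal cover, the move at $q$ adds a copy of $g\wt E_j$ to $\wt Q_i$. The two deleted discs and the tube together bound a solid cylinder, so the discs meet $g\wt Q_j$ with opposite signs. The copy is thus added with sign $-\varepsilon$. Summing over all $q$ gives
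\[
[C_i]=v_i+[F_i]-\sum_jB_{ij}[E_j],
\]
and hence
\begin{equation}\label{eq:intersections}
\lambda(C_i,C_i)=\lambda(v_i,v_i)-B_{ii}-\ol{B_{ii}}=0,\qquad \lambda(C_i,F_j)=-B_{ij}.
\end{equation}
By the first equation, the embedded sphere $C_i$ has trivial normal bundle. Attach a 3-handle along each $C_i$, and call the resulting cobordism $W\colon M\leadsto M'$.

The ends of $W$ are diffeomorphic. Indeed, the sets $C_i\cup E_i$ are disjoint, and each has a neighbourhood that is a plumbing of two copies of $S^2\times D^2$, that is, a punctured $S^2\times S^2$. So there is a decomposition $M_n\cong Y\#n(S^2\times S^2)$ in which $C_i$ and $E_i$ are the two factors of the $i$th summand. Surgery on either factor turns $S^2\times S^2$ into $S^4$. Hence $M'$, which is obtained by surgery on the $C_i$, and $M$, which is obtained by surgery on the $E_i$, are both diffeomorphic to $Y$.

It remains to see that $W$ is an $h$-cobordism with torsion $[B]$. The 2-handles are attached along null-homotopic circles, so $\pi_1(M)\to\pi_1(W)$ is an isomorphism. By \eqref{eq:intersections}, the handle chain complex of $(\wt W,\wt M)$ is
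\[
(\Z\pi)^n\xrightarrow{\ -B\ }(\Z\pi)^n,
\]
in degrees $3$ and $2$. Thus $M\hookrightarrow W$ is a homotopy equivalence with torsion $[-B]=[B]$. When $W$ is turned upside down, its 2-handles are attached to $M'$ along meridians of the $C_i$. These bound the punctured spheres $E_i$, so $\pi_1(M')\to\pi_1(W)$ is also an isomorphism. The dual handle chain complex has the invertible differential $\pm B^*$, so $M'\hookrightarrow W$ is a homotopy equivalence too. This proves Theorem~\ref{thm:construction}.

\begin{example}
Suppose that $\pi_2(M)$ contains a hyperbolic pair $e,f$, and let $u$ be a unit of $\Z\pi$. Taking $v_1=f+ue$ realises $[u]$ by an inertial $h$-cobordism with one 2-handle and one 3-handle. This applies to Rothaus's unit in $\Z D_{10}$. Kupers and Powell showed that the usual construction cannot realise its torsion, and asked for an explicit construction that does \cite{KP26}.
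\end{example}

\begin{remark}
Theorem~\ref{thm:construction} and the first part of Example~\ref{ex:carried} realise every torsion of the form $y+\ol y$, for any $M$ and any $\pi$, by means of the second block in the proof of Lemma~\ref{lem:case-i}. We do not settle Questions~\ref{q:realise} and~\ref{q:h-s} in general.
\end{remark}

\end{document}
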